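# All Supersymmetric Anti-de Sitter Vacua of Gauged $\mathcal N=8$ Supergravity in Five Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the supersymmetric $AdS_5$ vacua of five-dimensional maximal supergravity, for every gauging that has a Lagrangian and with no assumption about residual symmetry. Each such vacuum defines a six-dimensional symplectic Lie algebra, and we show that only two algebras can occur. It follows that the gauging must be the $SO(6)$ one, and that the vacuum is either the $\mathcal N=8$ point or the $\mathcal N=2$ point of Khavaev, Pilch and Warner. In particular there are no $\mathcal N=4$ vacua, and $27/32$ is the only non-trivial ratio of central charges between supersymmetric critical points. The derivation is entirely analytic.

## 1. Introduction

The $SO(6)$ gauged $\mathcal N=8$ supergravity in five dimensions [1] is a consistent truncation of IIB supergravity on $S^5$ [2]. Its critical points are therefore candidates for conformal phases of deformed $\mathcal N=4$ Yang–Mills theory. The supersymmetric ones matter most, since they are stable. In this letter we determine all of them.

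Khavaev, Pilch and Warner [3] found the five critical points that are invariant under a particular $SU(2)$. One of these has $\mathcal N=2$ supersymmetry and $c_{\rm IR}/c_{\rm UV}=27/32$, and it was identified in [4] with the Leigh–Strassler fixed point [5]. Numerical searches over all 42 scalars later raised the number of known critical points to 32 [6,7]. None of the new points is supersymmetric, as expected from field theory, but such searches cannot show that the list is complete.

The $SO(6)$ theory is also only one of many gaugings, which are parametrized by an embedding tensor in the $\mathbf{351}$ of $E_{6(6)}$ [8]. Dall'Agata, Inverso and Partipilo [9] scanned these for vacua with $U(2)$ symmetry and found no new anti-de Sitter solutions. In four dimensions, vacua with $\mathcal N>2$ were classified for all gaugings in [10], by exploiting their non-abelian $R$-symmetry. An $\mathcal N=2$ vacuum in five dimensions need only have a $U(1)$ symmetry, which leaves far more unknowns. To our knowledge this case has remained open even within the $SO(6)$ theory.

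We drop both the symmetry assumption and the choice of gauging, and prove that the two supersymmetric vacua listed in [3] are the only ones.

We borrow three ideas. Moving the vacuum to the origin and solving for the embedding tensor is the method of [11]. The supersymmetry conditions take the moment map form found in [12]. The six-dimensional subalgebra that we use is the algebraic counterpart of an exceptional complex structure [13]. What is new is the classification of these subalgebras, using the positivity properties of the quadratic constraint.

In section 2 we express the embedding tensor in terms of this Lie algebra and derive the constraints we need. In section 3 we solve them. Section 4 discusses the consequences and the limits of the result.

## 2. Constructing the embedding tensor at a supersymmetric vacuum

Let $V$ be the 27-dimensional representation of the vector fields, $N$ its cubic invariant, and $v\times w=\partial_v\partial_wN\in V^*$. A gauging is a linear map $X:V\to\mathfrak e_{6(6)}$ in the $\mathbf{351}$, or equivalently an antisymmetric map $Z:V^*\to V$. By equations (2.21), (2.10) and (2.22) of [8],

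$$X_vw+X_wv=Z(v\times w),\qquad [X_v,X_w]=X_{X_vw},\qquad X_t=0\ \text{ for } t\in I\equiv{\rm im}\,Z. \tag{2.1}$$

The second equation says that $X$ and $Z$ are invariant under every $X_v$.

**Supersymmetry.** Move the vacuum to the origin. Under $USp(8)$, $X$ splits into $A_1^{ij}$ in the $\mathbf{36}$ and $A_2^{i,jkl}$ in the $\mathbf{315}$. The latter is traceless, antisymmetric in $jkl$, and obeys $A_2^{[i,jkl]}=0$.

Unbroken supersymmetries are annihilated by $A_2$ on its first index. By the supersymmetric Ward identity [8,9], this kernel is an eigenspace of $A_1^\dagger A_1$, with eigenvalue proportional to the cosmological constant. It therefore contains a quaternionic line $S$ that $A_1$ preserves and on which $A_1\neq0$. Write $\mathbf 8=W\oplus S$, with indices $a$ and $\alpha$ and stabilizer $USp(6)\times SU(2)$.

Since $A_2^{\alpha,jkl}=0$, the symmetries of $A_2$ leave three components:

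- $A_2^{a,b\alpha\beta}=s^{ab}\epsilon^{\alpha\beta}$, with $s$ symmetric;
- $A_2^{a,bc\alpha}$, in the $(\mathbf{64},\mathbf 2)$;
- $A_2^{a,bcd}$, which is a $(\mathbf{70},\mathbf 1)$ plus a trace fixed by $s$.

Including $A_1$, we have

$$X\in(\mathbf 1,\mathbf 3)+2\,(\mathbf{21},\mathbf 1)+(\mathbf{70},\mathbf 1)+(\mathbf{64},\mathbf 2), \tag{2.2}$$

with a non-zero $(\mathbf 1,\mathbf 3)$ component. We align this component with the generator $h={\rm diag}(1,-1)$ of $\mathfrak{sl}(S)$.

**Notation.** The space $W=\mathbb C^6$ has a symplectic form $\Omega$, a quaternionic structure $j$, and a positive Hermitian product $\langle p,q\rangle=\Omega(p,jq)$. We write $A^*$ and $A^\dagger$ for the adjoints with respect to $\Omega$ and $\langle\,,\rangle$, so that $jAj^{-1}=A^{*\dagger}$. Set ${\rm vol}=\Omega^3/6$ and $\theta_p=\iota_p\Omega$.

For a two-form $\omega$, define $\hat\omega$ by $\iota_p\omega=\theta_{\hat\omega p}$, and set ${\rm tr}\,\omega=\omega\wedge\Omega^2/2{\rm vol}$. The conjugate of a form is $\bar\alpha(p,\dots)=\overline{\alpha(j^{-1}p,\dots)}$.

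The standard $SL(6)\times SL(2)$ decomposition is

$$V_{\mathbb C}=W_+\oplus\Lambda^2W^*\oplus W_-,\qquad N(p,\omega,q)=\frac{\omega^3}{6\,{\rm vol}}+\omega(p,q), \tag{2.3}$$

where the subscripts are $h$-charges. The split real form is fixed by $\sigma(p,\omega,q)=(-jq,\bar\omega,jp)$. Besides $\mathfrak{sl}(W)\oplus\mathfrak{sl}(S)$, the algebra $\mathfrak e_6$ contains two copies of the three-forms, which act by

$$\gamma_+(p,\omega,q)=(-\gamma*\omega,\ \iota_q\gamma,\ 0),\qquad \gamma_-(p,\omega,q)=(0,\ \iota_p\gamma,\ \gamma*\omega). \tag{2.4}$$

The vector $\gamma*\omega$ is defined by $\iota_{\gamma*\omega}{\rm vol}=\gamma\wedge\omega$. In particular,

$$(\theta_p\wedge\Omega)*\omega=({\rm tr}\,\omega)\,p-\hat\omega p. \tag{2.5}$$

**The linear constraint.** Schur's lemma and (2.2) imply three things. The $\mathfrak{sl}(S)$ part of $X_{(p,\omega,q)}$ is $\lambda(\omega)h$, with $\lambda\propto{\rm tr}$. The generator $X_\Omega$ lies in $\mathfrak{sp}(W)\oplus\mathbb Ch$. No component of $X$ has $h$-charge $\pm2$. We may therefore write

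$$X_{p_+}={\rm ad}_p+\rho(p)_+,\qquad X_{p_-}={\rm ad}'_p+\rho'(p)_-,\qquad X_\omega=T(\omega)+\lambda(\omega)h-(d'\omega)_+-(d\omega)_-, \tag{2.6}$$

with ${\rm ad}_p$, ${\rm ad}'_p$ and $T(\omega)$ in $\mathfrak{sl}(W)$. We now justify this notation by inserting pairs of vectors into the first equation of (2.1).

The pairs $(p_\pm,q_\pm)$ show that $[p,q]={\rm ad}_pq$ and $[p,q]'={\rm ad}'_pq$ are antisymmetric. Let $d$ and $d'$ be their exterior derivatives, so that $d\alpha(p,q)=-\alpha([p,q])$, and put $\omega_p=d\theta_p$. The pairs $(p_+,q_-)$ and the antisymmetry of $Z$ give

$$t_p\equiv Z(\Omega\times p_+)=(Dp,\ \omega_p,\ 0),\qquad Z(\Omega\times p_-)=(0,\ d'\theta_p,\ -D^*p), \tag{2.7}$$

for some operator $D$ on $W$.

Next take the pairs $(\omega,p_\pm)$, for which $\omega\times p_\pm=\Omega\times(\hat\omega p)_\pm$. Their two-form components, with Cartan's formula ${\rm ad}_p=d\iota_p+\iota_pd$, give the three-forms in $X_\omega$ displayed in (2.6). Their other components are

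$$(T(\omega)+\lambda(\omega))p=\rho(p)*\omega+D\hat\omega p,\qquad (T(\omega)-\lambda(\omega))p=-\rho'(p)*\omega-D^*\hat\omega p. \tag{2.8}$$

Since $p_+\times p_-=0$, we have $\iota_p(\rho+\rho')(p)=0$, so $(\rho+\rho')(p)=\iota_p\Psi$ for a four-form $\Psi$. Subtracting the equations (2.8) when $\iota_p\omega=0$ gives $\Psi=\frac13\lambda(\Omega)\Omega^2$. Then (2.5) gives $D+D^*=\frac23\lambda(\Omega)$.

The trace of $D$ is the $(\mathbf 1,\mathbf 3)$ component of $Z$, so $\lambda(\Omega)\ne0$. As (2.1) is homogeneous, we multiply $X$ by an imaginary constant to set $\lambda(\Omega)=1$. Then

$$\rho(p)+\rho'(p)=\tfrac23\,\theta_p\wedge\Omega,\qquad D+D^*=\tfrac23. \tag{2.9}$$

Let $R=1+T(\Omega)$ be the action of $X_\Omega$ on $W_+$; we call its eigenvalues charges. It is a derivation of the bracket, commutes with $D$, and obeys $R+R^*=2$. With $C=R-D$, equation (2.8) gives $\rho(p)*\Omega=Cp$.

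Reality now reads $\sigma X_v\sigma=-X_{\sigma v}$. It makes $R$ and $D$ Hermitian and gives

$$[jp,jq]'=-j[p,q],\qquad d'\bar\alpha=-\overline{d\alpha},\qquad d\bar\alpha=\overline{d'\alpha},\qquad \rho'(jp)=\overline{\rho(p)}. \tag{2.10}$$

**The quadratic constraint.** The condition $X_{t_p}=0$ reads

$$d\omega_p=0,\qquad d'\omega_p=\rho(Dp),\qquad T(\omega_p)=-{\rm ad}_{Dp}. \tag{2.11}$$

The first equation is the Jacobi identity. Also ${\rm ad}_p$ is traceless, and $d\Omega=0$ because $X_\Omega$ has no three-form part. Hence *$W$ is a unimodular symplectic Lie algebra*.

The second equation and its conjugate give $\rho(p)=\frac32(d'd+dd')\theta_p+\theta_{D^*p}\wedge\Omega$. By (2.6)–(2.10), *the bracket and $D$ therefore determine $X$*.

Define $b(p;q,r)=\Omega(p,[q,r])=-\omega_p(q,r)$. Its cyclic sum vanishes. Writing $D_p$ and $R_p$ for eigenvalues,

$$b(p;q,r)\neq0\quad\Longrightarrow\quad R_p+R_q+R_r=2. \tag{2.12}$$

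By unimodularity, exact six-forms vanish, so $\omega_p$ is traceless. For traceless two-forms the Hermitian product is $\langle\omega,\eta\rangle=-\omega\wedge\bar\eta\wedge\Omega/{\rm vol}$. Wedging the second equation of (2.11) with $\theta_{jq}\wedge\Omega$ and integrating by parts gives

$$\langle\omega_p,\omega_q\rangle=-\langle CDp,q\rangle. \tag{2.13}$$

Thus $CD\le0$. The map $j$ sends joint eigenvalues $(D,C)$ to $(\frac23-D,\frac43-C)$, so no eigenvalue of $D$ lies strictly between $0$ and $\frac23$. It follows that there is an orthonormal eigenbasis $e_i$, $f_i=je_i$, $i=1,2,3$, with

$$\begin{aligned}e_i:&\quad D=\tfrac23+x_i,&&C=-y_i,&&R=\tfrac23+x_i-y_i,\\ f_i:&\quad D=-x_i,&&C=\tfrac43+y_i,&&R=\tfrac43-x_i+y_i,\end{aligned} \tag{2.14}$$

where $x_i,y_i\ge0$. Let $P_i={\rm span}(e_i,f_i)$. Sums over vectors will always run over this basis.

By (2.13), the space $K=\{p:\omega_p=0\}=[W,W]^\perp$ is spanned by the $e_i$ with $y_i=0$ and the $f_i$ with $x_i=0$. Hence $R\ge\frac23$ on $K$. The cyclic identity shows that $K$ contains the centre of $W$.

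If $y_i=0$, then $t_{e_i}$ is a non-zero multiple of $(e_i)_+$, so *$e_i$ is central and $\rho(e_i)=0$*. The centre is therefore invariant under $D$ as well as $R$, and we choose the basis so that basis vectors span it.

**A sum rule.** The operator $\mathcal Zv=Z(\Omega\times v)$ maps $V$ into $I$, and by (2.1) it equals $X_\Omega$ on $I$.

Under the group $F_4$ that fixes $\Omega$, we have $\mathbf{351}=\mathbf{26}+\mathbf{52}+\mathbf{273}$. Since the adjoint occurs once, ${\rm tr}(\mathcal ZG)$ is a fixed multiple of ${\rm tr}(X_\Omega G)$ for all $G\in\mathfrak f_4$. For $G=h$ these traces are $4$ and $12$. Taking $G=X_\Omega$ gives

$${\rm tr}_I X_\Omega^2=\tfrac13{\rm tr}_VX_\Omega^2=2\sum_pR_p^2-8.$$

When $D_p\ne0$, the vectors $t_p$ and $\sigma t_p$ are independent elements of $I$ with charges $\pm R_p$. Hence $\sum_{x_i=0}R_{f_i}^2\ge4$. An index with $y_i=0$ contributes at most $16/9$ to this sum, so

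$$y_i=0\quad\Longrightarrow\quad x_k=0\ \text{ for some }k\ne i. \tag{2.15}$$

**Identities for an index with $y_i=0$.** Suppose $y_1=0$, and write $e=e_1$, $f=f_1$, $x=x_1$ and $U=P_2\oplus P_3$. By (2.9) and (2.10), $\rho(f)=\frac23\theta_f\wedge\Omega$. Equations (2.5), (2.8) and (2.11) then give $[Dp,f]=D^*\hat\omega_pf$, that is,

$$D_r\,b(p;f,r)+D_p\,b(r;f,p)=0. \tag{2.16}$$

Thus $\nu(r)\equiv b(f;f,r)$ vanishes unless $D_r=0$. Recall that $\omega_p=0$ when $D_p=0$. So there is also a two-form $\psi$ on $U$, taken to vanish when $D_p=D_r=0$, such that

$$b(p;f,r)=D_p\,\psi(p,r),\qquad b(f;p,r)=(D_p+D_r)\,\psi(p,r). \tag{2.17}$$

Tracelessness of ${\rm ad}_f$ gives $\psi(e_2,f_2)=-\psi(e_3,f_3)$.

For any basis vector $q\notin P_k$, equation (2.10) gives

$$d'\omega_q(jq,e_k,f_k)=-\sum_{s}\sum_{r\in P_k}b(q;s,r)\overline{b(s;q,r)}+\sum_sb(q;s,jq)\overline{b(s;e_k,f_k)}.$$

We use this twice. In both cases the last sum vanishes because $e$ is central.

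First take $q=f$. Since $d'\omega_f=-\frac23x\,\theta_f\wedge\Omega$, we obtain

$$\sum_{r\in P_k}\Big(|\nu(r)|^2+\sum_{s\in U}D_s(D_s+D_r)|\psi(s,r)|^2\Big)=\tfrac23x,\qquad k=2,3. \tag{2.18}$$

Next take $q\in U$ with $D_q\neq0$, and the plane $P_1$. This gives $\rho(q)(jq,e,f)=\sum_sD_s|\psi(q,s)|^2$. Evaluating $\rho(f_k)+\overline{\rho(e_k)}=\frac23\theta_{f_k}\wedge\Omega$ on $(jf_k,e,f)$, we find

$$\sum_{q\in P_k}\sum_{s\in U}D_s|\psi(q,s)|^2=\tfrac23\qquad\text{if }x_k>0,\quad k=2,3. \tag{2.19}$$

## 3. Supersymmetric Critical Points

We show in three steps that the centre of $W$ contains a Lagrangian subspace. The constraints can then be solved directly.

### Step 1. The centre is non-zero

A unimodular symplectic Lie algebra is solvable [14]. If $W$ is nilpotent there is nothing to prove, so suppose it is not.

Derivations map $W$ into its nilradical $\mathfrak n$, so $W=\ker R+\mathfrak n$. Choose $u\in\ker R$ on which no non-zero root of $W$ vanishes, and let $W^\mu$ be the generalized eigenspaces of ${\rm ad}_u$. They are $R$-invariant, and $W^0$ is a proper nilpotent subalgebra containing $u$.

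Since ${\rm ad}_u=d\iota_u+\iota_ud$, the component $\Omega_0$ of $\Omega$ in the generalized kernel of ${\rm ad}_u$ differs from $\Omega$ by an exact form. Hence $\Omega_0^3=\Omega^3\ne0$. The form $\Omega_0$ pairs $W^\mu$ with $W^{-\mu}$, and charge $r$ with charge $2-r$. So $\dim W^0$ is 4 or 2.

If $\dim W^0=4$, then $W^0$ acts on the two lines $W^{\pm\mu}$ by characters. When $W^0$ is abelian, any element killed by both characters is central in $W$. Otherwise, take a non-zero element of $[W^0,W^0]$ that is central in $W^0$.

If $\dim W^0=2$, then $W^0$ is abelian and is spanned by $u$ and a vector $z\in\mathfrak n$ of charge 2. Suppose that $z$ is not central. Since ${\rm ad}_z$ is nilpotent, $W=W^0\oplus W^\mu\oplus W^{-\mu}$ with $\dim W^{\pm\mu}=2$.

The form $\iota_z\Omega_0$ vanishes on $\mathfrak n\supset[W,W]$, so ${\rm ad}_z$ preserves $\Omega_0$. Therefore $W^{\mu}$ and $W^{-\mu}$ have bases $p,[z,p]$ and $q,[z,q]$ of $R$-eigenvectors, with $R_p+R_q=0$.

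Now $z\in[W,W]$, because $K=[W,W]^\perp$ contains no vector of charge zero. By its charge, $z$ must be a combination of $[p,[z,q]]$ and $[q,[z,p]]$. Then $z\in[\mathfrak n,[\mathfrak n,z]]$, which contradicts the nilpotency of $\mathfrak n$.

### Step 2. There is a central vector $z\neq0$ with $Dz=0$

If no $y_i$ vanishes, then $K=\ker D$ and Step 1 suffices. So suppose $y_1=0$, and use the notation of (2.16)–(2.19). By (2.15) we may take $x_2=0$.

**(a) The case $x_3=0$.** The Lagrangian subspace $L={\rm span}(e,f_2,f_3)$ lies in $K$. It is therefore abelian and contains $[W,W]$. Define a product on $\mathcal A={\rm span}(f,e_2,e_3)$ by

$$\Omega(p\cdot q,l)=b(p;q,l),\qquad l\in L.$$

The product is commutative by the cyclic identity, and charges add under it. Its multiplication operators are the transposes of the ${\rm ad}_q|_L$, so they commute and are traceless. Hence $\mathcal A$ is associative and nilpotent.

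Since $e$ is central, $\mathcal A^2\subset{\rm span}(e_2,e_3)$. If this inclusion is proper, any $z\in{\rm span}(f_2,f_3)$ with $\Omega(\mathcal A^2,z)=0$ is central, and we are done.

Otherwise $\mathcal A$ has the basis $f,f^2,f^3$, with $3R_f\le\frac23$. Then (2.12) forces $[\mathcal A,\mathcal A]=0$. So $f^3$ is central, and its charge is at least $\frac23$. Thus $R_f=\frac29$ and $x=\frac{10}9$, and we may take $e_2\propto f^2$ and $e_3\propto f^3$, with $y_3=0$.

Now apply (2.16) with $f_3$ in place of $f$. It gives $(\frac23-\frac{10}9)\,\Omega(f\cdot e_2,f_3)=0$, a contradiction.

**(b) The case $x_3>0$.** Put $a=e_2$ and $z=f_2$. For $q\in P_3$ let $\mu_q=\psi(a,q)$ and $\mu'_q=\psi(z,q)$, and let $w=|\psi(a,z)|^2$. Equation (2.19) and the two equations (2.18) become

$$w+\sum|\mu_q|^2=1,\qquad x=\tfrac23+\sum D_q|\mu_q|^2,\qquad |\nu(z)|^2+\sum D_q^2\big(|\mu_q|^2+|\mu_q'|^2\big)=\tfrac49\sum|\mu_q|^2. \tag{3.1}$$

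On $P_3$ we have $D_q\neq\frac23$, so $D_q<\frac34(D_q^2+\frac49)$. Then (3.1) gives $x<\frac43$, that is, $R_f>0$.

The charge rule (2.12) now forces $w=0$, so $\sum|\mu_q|^2=1$. It also forbids $\mu$ and $\mu'$ from both being non-zero, since $R_a\neq R_z$ and $R_f\neq0$. Hence $\mu'=0$. By (2.13) and (2.17),

$$\tfrac23y_2=|\omega_a|^2\ \ge\ \sum|b(a;f,q)|^2=\tfrac49. \tag{3.2}$$

So $R_a\le0$ and $R_z\ge2$, and (2.12) gives $\nu(z)=0$.

The only components $b(q;z,q')$ that can still be non-zero have $q,q'\in\{a,e_3,f_3\}$ and $R_q+R_{q'}=R_a$. The choice $q=q'=a$ requires $R_a=0$. In that case (3.2) is saturated, so $b(a;z,a)=0$. Hence $z$ is central provided that $R>0$ on $P_3$.

If both $\mu_q$ are non-zero, then (2.12) gives $R=1$ on $P_3$, and we are done.

If only one is non-zero, then (3.1) gives $D_q^2=\frac49$. So $q=f_3$, $x_3=\frac23$ and $x=0$, and (2.12) gives $y_2=\frac23+y_3$. For $y_3=0$ we again have $R>0$ on $P_3$.

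It remains to exclude $y_3>0$. Consider the four-dimensional unimodular symplectic algebra $e^\perp/\mathbb Ce\cong U$, in which $d\theta_p=\omega_p|_U$. By (2.13) and (2.17), the restrictions of $\omega_a$, $\omega_{e_3}$ and $\omega_{f_3}$ are orthogonal, with squared norms

$$\tfrac23y_3,\qquad \tfrac43y_3,\qquad \tfrac49+\tfrac23y_3.$$

So the first Betti number satisfies $b_1\le1$. But Poincaré duality and the vanishing Euler characteristic give $b_2=2b_1-2$, while the symplectic class gives $b_2\ge1$. This is a contradiction.

### Step 3. The centre contains a Lagrangian subspace

Relabel the basis so that $z=f_1$ is central and $x_1=0$. Put $a=e_1$, $y=y_1$, $r=R_z=\frac43+y$ and $U=P_2\oplus P_3$.

We first note that *$I$ contains no non-zero two-form $\eta$ of charge zero*. Such a form has $X_\eta=0$, so it is traceless and $Z(\Omega\times\eta)=0$. By the antisymmetry of $Z$, the covector $\Omega\times\eta$ then annihilates $I$, which contains $\bar\eta$. Hence $\eta\wedge\bar\eta\wedge\Omega=0$, and $\eta=0$.

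Identify $z$ with $z_+$, and let $\bar z=\sigma z$. Then $X_z=\rho(z)_+$ and $X_{\bar z}=\overline{\rho(z)}_-$. Define

$$H=X_z\bar z=\iota_{jz}\rho(z),\qquad {\rm tr}\,H=r,$$

where the trace follows from $\rho(z)*\Omega=Cz$.

The two-form $Z(z\times\bar z)=H-\bar H$ has charge zero, so it vanishes. Thus $H$ is real and lies in $\Lambda^2U^*$. The generator $X_H=[X_z,X_{\bar z}]$ commutes with $h$, so $dH=0$. Then $Z(\Omega\times H)=T(H)\cdot\Omega$ is also a two-form of charge zero, and so $T(H)\in\mathfrak{sp}(W)$.

Let $\Omega_U=\Omega|_U$, and on $\Lambda^2U^*$ define $(\eta,\eta')=2\,\eta\wedge\eta'/\Omega_U^2$. On real forms this product has signature $(1,5)$. We have $\rho(z)=\theta_z\wedge H+\theta_a\wedge G+\gamma$, with $G$ and $\gamma$ forms on $U$. Since $z\times H=0$,

$$X_Hz=\rho(z)*H=(H,H)\,z+(G,H)\,a.$$

The last term vanishes because $R_a\ne R_z$.

If $(H,H)$ were zero, $X_H$ would commute with $X_z$. Being a commutator with $X_z$, it would then be nilpotent. But its trace on $W_+$ is $2r\neq0$. Hence $X_z$, $X_{\bar z}$ and $Y=2X_H/(H,H)$ span an $\mathfrak{sl}_2$.

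By (2.4), $X_z$ annihilates $W_+$ and $X_{\bar z}^3=0$. So $Y$ grades the Lie algebra $W$, with weights in $\{0,1,2\}$. The form $\Omega$ pairs weight $k$ with weight $n-k$, where

$$n=\frac{4r}{3(H,H)}.$$

As $z$ has weight 2, $n$ is 2, 3 or 4. If $n=4$, all weights equal 2 and $W$ is abelian. If $n=3$, the weight 2 subspace is central and Lagrangian.

Suppose then that $n=2$. No two-form has weight 2, because $X_{\bar z}^2$ annihilates two-forms. If $z'$ were a second vector of weight 2, then $\theta_z\wedge\theta_{z'}$ would be such a form. Since $H$ is real, $a$, $U$ and $z$ therefore have weights 0, 1 and 2. It follows that

$$[U,U]\subset\mathbb Cz,\qquad \delta\equiv{\rm ad}_a|_U\in\mathfrak{sl}(U),\qquad \kappa\equiv\omega_a\in\Lambda^2U^*,\qquad \rho(z)=\theta_z\wedge H.$$

If $y=0$, then $a$ is central and $\kappa=0$, so $W$ is abelian. Assume $y>0$.

By (2.9), $\rho(a)=\theta_a\wedge H_1$ with $H_1=\frac23\Omega_U-H$. The conjugate of $d'\kappa=\frac23\rho(a)$ is $d\bar\kappa=\frac23\theta_z\wedge H_1$. Contracting this with $a$, and using $d\kappa=dH=0$, we find that $\delta$ acts on two-forms by

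$$\delta\bar\kappa=-\tfrac23H_1,\qquad \delta H_1=\tfrac23\kappa,\qquad \delta\kappa=\delta H=0. \tag{3.3}$$

The only non-zero products among these four forms are $(H,H)=\frac23r$ and $(H_1,H_1)=(\kappa,\bar\kappa)=-\frac23y$. Their orthogonal complement is a real, negative definite, $\delta$-invariant plane.

Hence $\delta=\delta_0+cF$, where $\delta_0$ acts as in (3.3) and annihilates this plane, and $F$ rotates the plane. Under $\mathfrak{so}(6)\cong\mathfrak{sl}(U)$, the operator $\delta_0$ has rank two and square zero. The operator $F$ commutes with $\delta_0$, and may be taken Hermitian with eigenvalues $(1,1,-1,-1)$.

We claim that $c=0$. On $U$, equation (2.13) reads $\delta^{*\dagger}\delta^*=-CD$. Conjugating by $j$ shows that $\delta\delta^\dagger$ is also diagonal in the basis (2.14). So these two operators commute.

On the other hand, $\delta H=0$ means $\delta^*=-\hat H\delta\hat H^{-1}$. Here $\hat H$ is positive on $U$, because ${\rm tr}\,H$ and $(H,H)$ are positive. The generator of rotations of the $(\kappa,\bar\kappa)$ plane commutes with $F$ and $\hat H$, and rescales $\delta_0$. In an orthonormal eigenbasis of this generator, on the space $F=1$,

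$$\delta=\begin{pmatrix}c&s\\0&c\end{pmatrix},\qquad \delta^*=-\begin{pmatrix}c&ks\\0&c\end{pmatrix},\qquad s,k>0.$$

The upper right entry of $[\delta\delta^\dagger,\delta^{*\dagger}\delta^*]$ is $\bar c\,s^3k(1+k)$. So $c=0$.

Thus $\delta^2=0$. Since $\kappa=\delta\Omega_U$, the equation $\delta\kappa=0$ says that ${\rm im}\,\delta=\ker\delta$ is Lagrangian in $U$. It follows that $\iota_p\kappa=0$ for $p\in\ker\delta$. Therefore $\mathbb Cz\oplus\ker\delta$ is central and Lagrangian.

### Step 4. The solutions

By Step 3, at least one of $e_i,f_i$ is central for each $i$. If $f_i$ is central, then $x_i=0$ and we put $u_i=e_i$. Otherwise $y_i=0$ and we put $u_i=f_i$. The tensor $b$ is supported on the $u_i$. Write $D_i=D_{u_i}$.

Suppose that $u_i=e_i$ for all $i$. A non-zero $b(e_i;e_k,e_l)$ needs $y_i>0$, by (2.13), but then the three charges sum to less than 2. So $b=0$, and all $x_i$ and $y_i$ vanish.

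Suppose instead that $u_1=f_1$. A non-zero $\nu(u_i)$ requires $D_i=0$, so that $u_i=f_i$. Equation (2.16) for $f_i$ then gives $D_1=0$, so $\omega_{f_1}=0$, a contradiction. Hence $\nu=0$.

The only component of $\psi$ is $\mu=\psi(u_2,u_3)$, and (2.18) becomes

$$D_2(D_2+D_3)|\mu|^2=D_3(D_2+D_3)|\mu|^2=\tfrac23x_1. \tag{3.4}$$

Since $f_1$ is not central, $\mu\neq0$ and $D_2^2=D_3^2\ne0$. By (2.15) we may take $x_2=0$, so $D_2=\frac23$.

If $D_3=-\frac23$, then $D_1=0$ and $u_3=f_3$. The same argument applied to $f_3$ would give $D_1^2=D_2^2$, which is false. Hence $D_3=\frac23$, with $u_2=e_2$, $u_3=e_3$ and $x_3=0$.

By (2.13), $y_2$ and $y_3$ are positive, so (2.12) removes all components of $b$ that do not involve $f_1$. Equations (3.4) and (2.13) then give

$$x_1=\tfrac43|\mu|^2,\qquad y_2=y_3=\tfrac23|\mu|^2.$$

Finally, (2.12) requires $x_1+y_2+y_3=\frac23$, so $|\mu|=\frac12$. The phase of $\mu$ can be removed by a $USp(6)$ rotation.

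There are therefore only two candidates:

(i) $W$ is abelian, and $x_i=y_i=0$.

(ii) $W$ is the free two-step nilpotent algebra on three generators,

$$[e_2,e_3]=-\tfrac23e_1,\qquad [f_1,e_2]=-\tfrac13f_3,\qquad [f_1,e_3]=\tfrac13f_2,$$

with $x=(\frac13,0,0)$ and $y=(0,\frac16,\frac16)$.

Each candidate determines $X$. Up to $USp(8)$ and a positive rescaling, at most two tensors can thus describe a supersymmetric anti-de Sitter vacuum.

The $SO(6)$ theory has two inequivalent such vacua [1,3], so they realize both candidates. At the $\mathcal N=8$ point we can choose $S$ to be fixed by $SU(3)$, which forces a threefold degeneracy in $R$. This point is therefore (i), and the $\mathcal N=2$ point is (ii).

Within the $SO(6)$ theory the rescaling is trivial. Suppose that an element of $E_{6(6)}$ multiplies the $SO(6)$ embedding tensor by $c>0$. It then normalizes $\mathfrak{so}(6)$, and acts on the $\mathbf{15}\subset V$ as $c^{\pm1}$ times an automorphism. It preserves $N$, which restricts to the Pfaffian, while automorphisms preserve the Pfaffian up to sign. Hence $c=1$. We have proved the following.

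**Theorem.** *If a gauging of five-dimensional maximal supergravity with embedding tensor in the $\mathbf{351}$ has a supersymmetric $AdS_5$ vacuum, then it is $E_{6(6)}$-equivalent to the $SO(6)$ gauging, for some value of the coupling $g$. Up to the $E_{6(6)}$ transformations that preserve the embedding tensor, the vacuum is one of the two in Table 1.*

| Point | Charges of $X_\Omega$ on the $\mathbf 8$ | Gauge symmetry | Cosmological constant | Supersymmetry | $c_{\rm IR}/c_{\rm UV}$ |
|---|---|---|---|---|---|
| (i) | $\pm(1,-\frac13,-\frac13,-\frac13)$ | $SO(6)$ | $-\frac34g^2$ | $\mathcal N=8$ | $1$ |
| (ii) | $\pm(1,-\frac12,-\frac12,0)$ | $SU(2)\times U(1)$ | $-\frac{2^{4/3}}3g^2$ | $\mathcal N=2$ | $\frac{27}{32}$ |

**Table 1:** All supersymmetric $AdS_5$ vacua. The charges follow from (2.14). The last four columns are taken from [3].

## 4. Discussion

The derivation used no input from field theory, so the charges in Table 1 provide a check. Those of point (ii) are the $R$-charges of the gaugino, the two light fermions and the massive fermion at the Leigh–Strassler fixed point. The sums of cubes of the four charges are $8/9$ and $3/4$ at the two points, and their ratio is $27/32$, as anomaly matching requires [4]. The $SU(2)$ symmetry that was an ansatz in [3] appears here as a consequence: it rotates $e_2$ into $e_3$.

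The theorem shows that the numerical lists of [6,7] miss no supersymmetric point. It also shows that these points have no supersymmetric moduli within the five-dimensional theory, other than those generated by $SL(2,\mathbb R)$. No Lagrangian gauging has an $\mathcal N=4$ or $\mathcal N=6$ anti-de Sitter vacuum, and no non-compact or non-semisimple gauging has a supersymmetric one at all. This contrasts with four dimensions, where such gaugings do have supersymmetric anti-de Sitter vacua [10].

Two questions lie outside our argument. First, it says nothing about non-supersymmetric critical points, so the completeness of the full list of 32 remains a numerical statement. Second, it does not cover gaugings of the trombone symmetry, which have no Lagrangian. These do have further supersymmetric vacua, describing M5-branes wrapped on hyperbolic surfaces [15], and our result shows that the trombone component is indispensable for them. We used its absence in (2.1) and in the unimodularity of $W$. Extending the analysis to that case would decide whether the wrapped M5-brane vacua complete the list.
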